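\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\p}{\mathbf p}
\newcommand{\n}{\mathbf n}
\newcommand{\Q}{\mathbf Q}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\ow}{{\overline w}}
\newcommand{\oS}{\overline S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Continuity and sharp regularity of stationary $\cH$-surfaces at a free boundary}
\author{Claude}
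\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study stationary surfaces of prescribed mean curvature in $\R^3$ whose boundary is partly free on a support surface $S$ with edge. The contact need not be perpendicular, and continuity up to the boundary is not assumed. Let $S$ be compact and of class $C^{1,1}$ with Lipschitz edge, and let the normal component of the vector field in the energy avoid the values $\pm1$. We prove that the free trace has locally finite length and that the surface is H\"older continuous up to it. This answers a question of F.\,M\"uller. If the edge is of class $C^{1,\beta}$ with $\beta\ne\frac12$, the surface is of class $C^{1,\min\{\beta,\frac12\}}$. In particular, $S\in C^2$ already gives the optimal class $C^{1,\frac12}$. Non-compact supports are treated as well, and examples show that the hypotheses and the exponents are sharp.

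\vspace{2ex}
\noindent Mathematics Subject Classification 2020: 53A10, 49N60, 49Q05, 35R35
\end{abstract}

\vspace{2ex}
Let $\oS=S\cup\partial S$ be a surface in $\R^3$ together with its edge $\partial S$, which may be empty. We assume throughout that $\oS$ is a closed set. With $w=u+iv$ we put
$$B:=\{|w|<1\},\qquad B^+:=B\cap\{v>0\},\qquad I:=(-1,1).$$
Given $\Q\in C^1(\R^3,\R^3)$ and $\cH:=\frac12\operatorname{div}\Q$, an \emph{$\cH$-surface} is a solution of
\begin{equation}\label{sys}
\begin{array}{l}
\x\in C^2(B^+,\R^3)\cap H^1_2(B^+,\R^3),\\[1ex]
\Delta\x=2\cH(\x)\,\x_u\wedge\x_v,\qquad |\x_u|=|\x_v|,\qquad\langle\x_u,\x_v\rangle=0\quad\mbox{in }B^+.
\end{array}
\end{equation}
Branch points are permitted, and $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\C^3$. Since $\x$ is not supposed to be continuous on $B^+\cup I$, the \emph{free boundary condition} refers to its Sobolev trace:
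\begin{equation}\label{fb}
\x(u)\in\oS\quad\mbox{for a.a. }u\in I.
\end{equation}
The underlying energy is
$$E_\Q(\x):=\int_{B^+}\Big\{\frac12|\nabla\x|^2+\langle\Q(\x),\x_u\wedge\x_v\rangle\Big\}\,du\,dv.$$
If $\Q$ is unbounded, we consider only mappings for which this integral exists. We use the notion of stationarity from \cite{M}, with the requirement of continuity removed.

\begin{definition}\label{d1}
Let $\x$ solve (\ref{sys}), (\ref{fb}). A family $\x+\eps\bphi_\eps$, $0<\eps\ll1$, of mappings satisfying (\ref{fb}) is an \emph{outer variation} if the $\bphi_\eps\in H^1_2(B^+,\R^3)$ vanish on $\partial B^+\setminus I$, have uniformly bounded Dirichlet integrals, and converge a.e.\ to some $\bphi_0$ as $\eps\to0$. We call $\x$ \emph{stationary} if every outer variation satisfies
$$\delta E_\Q(\x,\bphi_0):=\lim_{\eps\to0+}\frac1\eps\big[E_\Q(\x+\eps\bphi_\eps)-E_\Q(\x)\big]\ge0.$$
\end{definition}

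We write $\p'=(p^1,p^2)$ for $\p\in\R^3$. By $\cB_R(\p)$ we denote open balls in $\R^3$, and $\cB_R:=\cB_R(\mathbf 0)$.

\begin{definition}\label{d2}
$\oS$ is \emph{of class $C^{1,1}$ with Lipschitz edge} if each $\p_0\in\oS$ is the origin of positively oriented Cartesian coordinates in which
\begin{equation}\label{chart}
\oS\cap\cB_R=\big\{\p\in\cB_R:\ p^3=\psi(\p'),\ p^2\ge\gamma(p^1)\big\}
\end{equation}
holds with some $R>0$, some $\psi\in C^{1,1}(\R^2)$ and some Lipschitz function $\gamma$. (For $\p_0\notin\partial S$ take $\gamma\equiv-R$.) The edge is \emph{of class $C^{1,\beta}$} if $\gamma$ can always be chosen in $C^{1,\beta}(\R)$.
\end{definition}

The main result reads as follows. H\"older classes on non-compact sets are meant locally.

\begin{theorem}\label{t1}
Let $\oS$ be of class $C^{1,1}$ with Lipschitz edge and local unit normal $\n$, and let $\Q\in C^1(\R^3,\R^3)$ satisfy
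\begin{equation}\label{angle}
|\langle\Q,\n\rangle|\ne1\quad\mbox{on }\oS.
\end{equation}
Let $\x$ be a stationary $\cH$-surface, and let $I^*$ be obtained from $I$ by removing the points $w_0$ with $\lim_{w\to w_0}|\x(w)|=\infty$.
\begin{itemize}
\item[(i)] $I^*$ is open. We have $I^*=I$ if $\oS$ is compact, and also if $\oS$ and $\Q$ are uniform in the sense explained after (\ref{M}).
\item[(ii)] $\x$ is H\"older continuous on $B^+\cup I^*$, and the curve $\x|_{I^*}$ has locally finite length.
\item[(iii)] If the edge is of class $C^{1,\beta}$ with $\beta\in(0,1)$, $\beta\ne\frac12$, then $\x\in C^{1,\mu}(B^+\cup I^*,\R^3)$ with $\mu=\min\{\beta,\frac12\}$.
\end{itemize}
In particular, if $\oS$ is a compact $C^2$-surface with boundary and (\ref{angle}) holds, every stationary $\cH$-surface belongs to $C^{1,\frac12}(B^+\cup I,\R^3)$.
\end{theorem}

\begin{remark}
The closest earlier result is Theorem\,1 of F.\,M\"uller \cite{M}. It assumes $\x\in C^0(\overline{B^+},\R^3)$ and $|\langle\Q,\n\rangle|<1$. It yields $C^{1,\alpha}$, $\alpha<\frac12$, for $S\in C^2$, and it yields $C^{1,\frac12}$ for $S\in C^{2,\beta}$, $\Q\in C^{1,\beta}$. Supports without edge were treated in \cite{M08}, again for continuous $\x$. For minimal surfaces the results of \cite{M} go back to S.\,Hildebrandt and J.C.C.\,Nitsche \cite{HN1}, \cite{HN2} and to R.\,Ye \cite{Ye}, and \cite{HN2} shows that the exponent $\frac12$ cannot be raised. The threshold $\beta=\frac12$ in (iii) parallels the one known for the scalar thin obstacle problem; see N.\,Guillen \cite{Gu} and A.\,R\"uland and W.\,Shi \cite{RS}.
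\end{remark}

\begin{remark}
Continuity of stationary minimal surfaces is due to M.\,Gr\"uter, S.\,Hildebrandt and J.C.C.\,Nitsche \cite{GHN1} and to G.\,Dziuk \cite{Dz}. For $\cH$-surfaces it has been proved in the perpendicular case $\langle\Q,\n\rangle\equiv0$; see \cite{GHN2}, the references in \cite{M}, and A.\,Schikorra \cite{Sch}, who does not need conformality. The general case is stated as an open question in Remark\,2 of \cite{M}. Theorem\,\ref{t1} settles it, with or without an edge. The recent existence theory of R.\,Gao and M.\,Zhu \cite{GZ} for non-perpendicular contact is set in $W^{1,p}$, $p>2$, where continuity is automatic. As a by-product of Theorem\,\ref{t1}, the expansions at boundary branch points in \cite{M}, Theorem\,2, hold on $I^*$ without the continuity hypothesis.
\end{remark}

\begin{remark}
Our proof first bounds the length of the free trace and then deduces continuity. Length estimates are classical for surfaces already known to be regular; see \cite{DHT}, Chapter\,4. Here such an estimate is obtained for $H^1_2$-solutions. We borrow two devices from \cite{M} and the work cited there: complex combinations of the derivatives of $\x$ that are real on $I$, and the recovery of the remaining derivative as a square root.
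\end{remark}

The second theorem shows where Theorem\,\ref{t1} has to stop.

\begin{theorem}\label{t2}
There are stationary $\cH$-surfaces $\x$ with $\cH\equiv0$ in each of the following situations.
\begin{itemize}
\item[(a)] $\Q\equiv\mathbf0$, $\oS$ is compact and planar with edge of class $C^{1,\beta}$ for a given $\beta\in(0,\frac12]$, and $\x\notin C^{1,\alpha}(B^+\cup I)$ for all $\alpha>\beta$. For $\beta=\frac12$ one can even achieve $\x\notin C^{1,\frac12}(B^+\cup I)$.
\item[(b)] $\oS$ is a plane disc, $|\langle\Q,\n\rangle|\equiv1$, and $\x$ is bounded but has no limit at $0$. Alternatively, $|\langle\Q,\n\rangle|<1$ holds except at one point of the disc, and $\x$ is not Lipschitz continuous near $0$.
\item[(c)] $\Q\equiv\mathbf0$, $\oS$ is smooth but not compact, and $I^*\ne I$.
\item[(d)] $\Q\equiv\mathbf0$, $\oS$ is compact and of class $C^{1,\beta}$ for every $\beta<1$, and $\x$ is continuous on $\overline{B^+}$, but its trace has infinite length on every subinterval of $I$.
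\end{itemize}
\end{theorem}

\begin{remark}
In (d) the surface is stationary because $\oS$ admits only trivial variations of its trace. So $C^{1,1}$ is the exact H\"older threshold for $\oS$ under Definition\,\ref{d1}. We make no claim about minimizers on rougher supports.
\end{remark}

We begin with the local set-up for Theorem\,\ref{t1}. It takes place in the target only, since $\x$ is not yet known to map small half-discs into small balls. Fix any $\p_0\in\R^3$. If $\p_0\in\oS$, we use the coordinates of Definition\,\ref{d2}. If $\p_0\notin\oS$, we choose coordinates centred at $\p_0$ with $Q^3(\p_0)=0$, a radius $R<\dist(\p_0,\oS)$, and $\psi\equiv R$, $\gamma\equiv0$. Then (\ref{chart}) holds again, both sides being empty. For $\p\in\cB_R$ and $c=(c_1,c_2)\in\R^2$ we define
$$W:=\sqrt{1+|\nabla\psi|^2},\quad\n:=W^{-1}(-\nabla\psi,1),\quad\sigma:=\langle\Q,\n\rangle,\quad\X_c:=(c,\langle\nabla\psi,c\rangle),$$
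where $\psi=\psi(\p')$. These are Lipschitz functions of $\p$, and $\X_c\perp\n$. After shrinking $R$ there is an $M\ge1$ with
\begin{equation}\label{M}
\begin{array}{l}
M^{-1}\le R\le1,\qquad\|\nabla\psi\|_{C^{0,1}}+\operatorname{Lip}\gamma\le M,\\[1ex]
|\Q|+|\nabla\Q|+|\cH|\le M\quad\mbox{and}\quad\big||\sigma|-1\big|\ge M^{-1}\quad\mbox{in }\cB_R.
\end{array}
\end{equation}
We call $\oS$ and $\Q$ \emph{uniform} if one $M$ serves for all $\p_0\in\oS$. Unless stated otherwise, constants $C$ depend only on $M$. Area elements are omitted from now on, and we abbreviate
$$I_\varrho:=B^+\cap\{v=\varrho\},\qquad T_\delta:=B^+\cap\{v<\delta\},\qquad B_r^+(w_0):=B_r(w_0)\cap B^+.$$

Let $d\in C^{1,1}(\R^3)$ be the product of $p^3-\psi(\p')$ with a cut-off function that is supported in $\cB_R$ and equals $1$ on $\cB_{3R/4}$. By (\ref{fb}), the function $d(\x)\in H^1_2(B^+)$ has zero trace on $I$. Hence
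\begin{equation}\label{hardy}
\int_{I_\varrho}d(\x)^2\,du\le C\varrho\int_{T_\varrho}|\nabla\x|^2.
\end{equation}
With $\partial_w=\frac12(\partial_u-i\partial_v)$ and $\partial_\ow=\frac12(\partial_u+i\partial_v)$ we define, on the open set $\{\x\in\cB_R\}$,
$$z:=i\langle\n,\x_w\rangle,\qquad\Z:=\x_w-\langle\n,\x_w\rangle\n-i\sigma\,\n\wedge\x_w,\qquad Z_c:=\langle\X_c,\Z\rangle.$$
All coefficients are evaluated at $\x(w)$. These functions are locally Lipschitz, and (\ref{sys}) gives
\begin{equation}\label{dbar}
|z|+|\Z|\le C|\nabla\x|,\qquad|z_\ow|+|\Z_\ow|\le C|\nabla\x|^2\quad\mbox{a.e.}
\end{equation}
Their products with compactly supported functions of $\x$ are extended by zero to $B^+$. Condition (\ref{angle}) enters only through the next statement.

\begin{prop}\label{p1}
On $\{\x\in\cB_R\}$ we have
\begin{gather}
|\nabla\x|\le C\big(|z|+|\im\Z|\big),\label{coerc}\\
\langle\Z,\Z\rangle=(1-\sigma^2)z^2,\qquad\x_w=\frac{\Z+i\sigma\,\n\wedge\Z}{1-\sigma^2}-iz\,\n.\label{conf}
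\end{gather}
\end{prop}

\begin{proof}
Let $\top$ denote the projection onto $\n^\perp$. Then $-2\im\Z=\x_v^\top+\sigma\,\n\wedge\x_u$. From $|\x_u|=|\x_v|$ we obtain
$$2|\im\Z|\ge\big||\x_v^\top|-|\sigma||\x_u^\top|\big|\ge\big|1-|\sigma|\big|\,|\x_u|-|\langle\n,\x_v\rangle|-|\sigma||\langle\n,\x_u\rangle|,$$
which proves (\ref{coerc}). Next, $\Z=(1-i\sigma J)\x_w^\top$, where $J=\n\wedge\cdot$ is skew on $\n^\perp$ and $J^2=-1$. Moreover $\langle\x_w,\x_w\rangle=0$ means $\langle\x_w^\top,\x_w^\top\rangle=z^2$. This gives (\ref{conf}).
\end{proof}

Let $f:B^+\to\C$ be locally Lipschitz with $f,f_\ow\in L_1(B^+)$. For real $\eta\in C_c^\infty(B)$, Gauss' theorem shows that the following limit exists:
\begin{equation}\label{weak}
\lim_{\varrho\to0+}\int_{I_\varrho}\eta\,\im f\,du=2\re\int_{B^+}(\eta f)_\ow.
\end{equation}
We say that \emph{$\im f\ge0$ weakly on $I$} if the limit is non-negative for all $\eta\ge0$, and that \emph{$\im f=0$ weakly on $I$} if it always vanishes.

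\begin{prop}\label{p2}
\begin{itemize}
\item[(a)] If $b$ is a real Lipschitz function with support in $\cB_{3R/4}$, then $\im(b(\x)z)=0$ weakly on $I$.
\item[(b)] Let $0\le\chi\in C_c^\infty(\cB_{3R/4})$. Suppose that $c_2\ge\dot\gamma(s)c_1$ for a.a.\ $s$ in an open interval containing $\{p^1:\p\in\operatorname{supp}\chi\}$. Then $\im(\chi(\x)Z_c)\ge0$ weakly on $I$.
\end{itemize}
\end{prop}

\begin{proof}
(a) We argue as in \cite{M}, Proposition\,1. We have $\eta\,b(\x)\im z=\varphi\,\partial_u(d(\x))$ with $\varphi:=\eta\,b(\x)/(2W)\in H_2^1(B^+)$. Integration by parts and (\ref{hardy}) bound the square of the integral over $I_\varrho$ by a constant times $\varrho\int_{I_\varrho}\varphi_u^2\,du$. The lower limit of this quantity is zero, because $\varphi_u\in L_2(B^+)$.

(b) Let $0\le\eta\in C_c^\infty(B)$, put $\lambda:=\eta\chi(\x)$, and define
$$\bphi_\eps:=\Big(\lambda c,\ \frac1\eps\big[\psi(\x'+\eps\lambda c)-\psi(\x')\big]\Big).$$
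By (\ref{chart}) and the assumption on $c$, the mapping $\x+\eps\bphi_\eps$ satisfies (\ref{fb}) for small $\eps>0$. As $\nabla\psi$ is Lipschitz, $|\nabla\bphi_\eps|$ is bounded by a fixed multiple of $|\nabla\x|+|\nabla\lambda|$. Thus we have an outer variation, and $\bphi_\eps$ tends to $\bphi:=\lambda\X_c(\x)$ uniformly and weakly in $H^1_2$. It changes $\x$ only where $\x\in\cB_{3R/4}$. Expanding $E_\Q$ we find
\begin{equation}\label{var}
\begin{split}
\delta E_\Q(\x,\bphi)=\int_{B^+}\Big\{&\langle\x_u-\Q\wedge\x_v,\bphi_u\rangle+\langle\x_v+\Q\wedge\x_u,\bphi_v\rangle\\
&+\langle(\bphi\cdot\nabla)\Q,\x_u\wedge\x_v\rangle\Big\}.
\end{split}
\end{equation}
By (\ref{sys}) and $\operatorname{div}\Q=2\cH$, the integrand equals
$$\partial_u\langle\x_u-\Q\wedge\x_v,\bphi\rangle+\partial_v\langle\x_v+\Q\wedge\x_u,\bphi\rangle.$$
Stationarity therefore yields
$$0\le-\lim_{\varrho\to0+}\int_{I_\varrho}\lambda\,\langle\x_v+\Q\wedge\x_u,\X_c\rangle\,du.$$
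Splitting $\Q=\sigma\n+\Q^\top$ gives
$$-\langle\x_v+\Q\wedge\x_u,\X_c\rangle=2\im Z_c-2\langle\X_c\wedge\Q,\n\rangle\im z.$$
By (a), the last term does not contribute to the limit.
\end{proof}

The following linear lemma turns a one-sided boundary condition into an $L_1$-bound. Its last assertion is a variant of the fact that a function with zero boundary values and integrable Laplacian has an integrable normal derivative; cf.\ \cite{BP}. We write $\zeta=\xi+i\tau$ for the variable of integration.

\begin{lemma}\label{l1}
Let $f:B^+\to\C$ be locally Lipschitz and vanish for $|w|$ near $1$. Assume that $f$ and $g:=f_\ow$ are integrable and that $\im f\ge0$ weakly on $I$. Then there is a measure $\omega\ge0$ on $I$ of mass $2\re\int_{B^+}g$ such that
\begin{equation}\label{rep}
f(w)=\frac1\pi\int_{B^+}\Big(\frac{g(\zeta)}{w-\zeta}+\frac{\overline{g(\zeta)}}{w-\overline\zeta}\Big)-\frac1\pi\int_I\frac{d\omega(s)}{w-s},\qquad w\in B^+.
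\end{equation}
If $\im f=0$ weakly on $I$, then $\omega=0$. With an absolute constant $C$ we have
\begin{equation}\label{L1}
\frac1\delta\int_{T_\delta}|\im f|\le C\int_{B^+}|g|\qquad\mbox{for all }\delta>0.
\end{equation}
If $g$ is purely imaginary, then (\ref{L1}) holds with $|f|$ in place of $|\im f|$.
\end{lemma}

\begin{proof}
The functional $\theta\mapsto\lim_{\varrho\to0}\int_{I_\varrho}\theta(u)\im f\,du$ on $C_c^\infty(\R)$ is non-negative. So it is a measure $\omega$, whose mass is given by (\ref{weak}). Extend $f$ and $g$ by zero to the upper half-plane, and then to $\C$ by $f(\ow):=\overline{f(w)}$, $g(\ow):=\overline{g(w)}$. For $\varphi\in C_c^\infty(\C)$, Gauss' theorem gives
$$\int_{|v|>\varrho}(f\varphi_\ow+g\varphi)=\int_{I_\varrho}\varphi(u,0)\im f\,du+O\Big(\varrho\int_{I_\varrho}|f|\,du\Big).$$
The error term tends to zero along a suitable sequence $\varrho\to0$. Hence $f_\ow=g-\omega$ in the sense of distributions on $\C$. Since $f$ has compact support, convolution with $1/(\pi w)$ yields (\ref{rep}).

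The first integrand in (\ref{rep}) equals
$$\frac{2\re g(\zeta)}{w-\overline\zeta}+g(\zeta)K(w,\zeta),\qquad K(w,\zeta):=\frac{2i\tau}{(w-\zeta)(w-\overline\zeta)}.$$
The functions $|\im(w-\overline\zeta)^{-1}|$ and $|\im(w-s)^{-1}|$ have integral $\pi$ over each horizontal line in the upper half-plane. By scaling, $\int_\R|K(u+iv,\zeta)|\,du=m(v/\tau)$, where
$$m(t):=\int_\R\frac{2\,du}{|u+i(t-1)|\,|u+i(t+1)|}.$$
The function $m$ has a logarithmic singularity at $t=1$ and is bounded on $(0,\infty)$ away from this point. So its mean values over the intervals $(0,t)$ are uniformly bounded, and $\delta^{-1}\int_{T_\delta}|K(\cdot,\zeta)|\le C$ for all $\delta$ and $\zeta$. Fubini's theorem now gives (\ref{L1}). If $\re g=0$, then $\omega=0$ and only the term with $K$ remains.
\end{proof}

We come to the central estimate. Fix $\chi\in C_c^\infty(\cB_{3R/4})$ with $0\le\chi\le1$ and $\chi=1$ on $\cB_{R/2}$. For a given $w_0\in I$ write $D(r):=\int_{B_r^+(w_0)}|\nabla\x|^2$.

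\begin{prop}\label{p3}
If $w_0\in I$ and $B_{2r}(w_0)\subset B$, then
\begin{equation}\label{length}
\limsup_{\delta\to0+}\frac1\delta\int_{T_\delta\cap B_r(w_0)}\chi(\x)|\nabla\x|\le C\Big(D(2r)+\sqrt{D(2r)-D(r)}\Big).
\end{equation}
\end{prop}

\begin{proof}
Choose $\eta\in C_c^\infty(B_{2r}(w_0))$ with $0\le\eta\le1$, $\eta=1$ on $B_r(w_0)$ and $|\nabla^j\eta|\le Cr^{-j}$ for $j=1,2$. Put $\lambda:=\eta\chi(\x)$ and $A:=B_{2r}^+(w_0)\setminus B_r(w_0)$. The quantity
$$\Lambda:=D(2r)+\frac1r\int_A|\nabla\x|$$
is bounded by the right-hand side of (\ref{length}).

The vectors $c=(\pm1,M)$ are admissible in Proposition\,\ref{p2}\,(b). By (\ref{dbar}), the functions $f=\lambda Z_c$ satisfy $\int|f_\ow|\le C\Lambda$. The two fields $\X_c$ span $\n^\perp$, uniformly in terms of $M$, and $\im\Z\perp\n$. Hence Lemma\,\ref{l1} gives
\begin{equation}\label{tang}
\frac1\delta\int_{T_\delta}\lambda|\im\Z|\le C\Lambda.
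\end{equation}

Next let $y:=\lambda\,d(\x)$ and $f:=iy_w$. Then $\im f=\frac12y_u$ vanishes weakly on $I$, by (\ref{hardy}) and an integration by parts. Furthermore $f_\ow=\frac i4\Delta y$ is purely imaginary, and
$$|\Delta y|\le C\eta|\nabla\x|^2+C|\nabla\eta||\nabla\x|+|\Delta\eta||d(\x)|.$$
Since $d(\x)$ has zero trace on $I$, integration along circular arcs gives $\int_A|d(\x)|\le Cr\int_A|\nabla\x|$. Thus $\int|f_\ow|\le C\Lambda$, and Lemma\,\ref{l1} shows $\delta^{-1}\int_{T_\delta}|f|\le C\Lambda$. Now $f=W\lambda z+i\,d(\x)\lambda_w$, and (\ref{hardy}) implies
$$\frac1\delta\int_{T_\delta}|d(\x)||\nabla\lambda|\le C\|\nabla\x\|_{L_2(T_\delta)}\|\nabla\lambda\|_{L_2(T_\delta)}\to0\qquad(\delta\to0).$$
Therefore $\limsup_{\delta\to0}\delta^{-1}\int_{T_\delta}\lambda|z|\le C\Lambda$. Together with (\ref{tang}) and (\ref{coerc}), this proves the claim.
\end{proof}

We shall use (\ref{length}) in the following form. Let $B_{4r}(w_0)\subset B$. Choose $s\in(r,2r)$ such that the integral of $|\nabla\x|$ over $\partial B_s(w_0)\cap B^+$ is at most $C\sqrt{D(2r)-D(r)}$. Applying (\ref{length}) with $2r$ instead of $r$, we find $\varrho_j\to0$ such that the domains $G_j:=B_s(w_0)\cap\{v>\varrho_j\}$ satisfy
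\begin{equation}\label{curve}
\int_{\partial G_j}\chi(\x)|\nabla\x|\,|dw|\le\ell:=C\Big(D(4r)+\sqrt{D(4r)-D(r)}\Big).
\end{equation}
To pass from these curves to the surface we need the interior area bound underlying M.\,Gr\"uter's method \cite{Gr}. We recall its short proof.

\begin{lemma}\label{l2}
Let $G\subset\subset B^+$ be a domain and $\p\in\x(G)$. If $\x(\partial G)$ does not meet $\cB_\rho(\p)$ and $|\cH|\le1/\rho$ on $\cB_\rho(\p)$, then $\int_G|\nabla\x|^2\ge\rho^2/5$.
\end{lemma}

\begin{proof}
As $\x$ is not constant on $G$, the point $\p$ is a limit of values taken at points of $G$ with $\nabla\x\ne\mathbf0$. So we may assume that $\p$ is such a value. Let $\theta$ be smooth and non-increasing with $\theta=1$ on $(-\infty,\frac12]$ and $\theta=0$ on $[1,\infty)$. For $0<s<\rho$ put $a(s):=\int_G\theta(|\x-\p|/s)|\nabla\x|^2$. We test (\ref{sys}) on $G$ with $\theta(|\x-\p|/s)(\x-\p)$. Conformality implies $|\nabla|\x-\p||^2\le\frac12|\nabla\x|^2$, and we get
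$$a(s)-\frac s2a'(s)\le\frac s\rho\,a(s).$$
Thus $e^{2s/\rho}s^{-2}a(s)$ is non-decreasing. Its limit at $s=0$ is at least $\pi/2$, because an immersed piece of the surface passes through $\p$. Finally, $e^{-2}\pi/2>1/5$.
\end{proof}

\begin{prop}\label{p4}
There is an $\eps_0=\eps_0(M)>0$ with the following property. If $w_0\in I$, $B_{4r}(w_0)\subset B$, $D(4r)\le\eps_0$, and if $\x(B_r^+(w_0))$ meets $\cB_{R/8}$, then
$$\osc_{B_r^+(w_0)}\x\le C\sqrt{D(4r)}.$$
\end{prop}

\begin{proof}
We may assume $D(4r)>0$ and set $\rho:=3\sqrt{D(4r)}$. For small $\eps_0$ the number $\ell$ in (\ref{curve}) satisfies $\ell\le C\rho$, and we have $M\rho\le1$ and $2\rho+\ell<R/8$. Choose $w^*\in B_r^+(w_0)$ with $\p^*:=\x(w^*)\in\cB_{R/8}$, and let $j$ be so large that $w^*\in G_j$.

By Lemma\,\ref{l2}, each point of $\x(G_j)\cap\cB_{R/2}$ has distance less than $\rho$ from the closed curve $\x(\partial G_j)$. In particular, this curve meets $\cB_\rho(\p^*)$. Its length inside $\cB_{R/2}$ is at most $\ell$, so it cannot leave $\cB_{\rho+\ell}(\p^*)$. Consequently
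$$\x(G_j)\cap\cB_{R/2}\subset\cB_{2\rho+\ell}(\p^*)\subset\cB_{R/4}.$$
Since $\x(G_j)$ is connected, it lies entirely in $\cB_{2\rho+\ell}(\p^*)$. Now let $j\to\infty$.
\end{proof}

One more lemma is needed for part (iii). Its second half takes the place of the square root lemma of Heinz, Hildebrandt and Nitsche used in \cite{M}. The exponent $\frac12$ is reached because $(h^2)_\ow$ is small wherever $h$ is small.

\begin{lemma}\label{l3}
Let $\beta\in(0,1)$. Let $h:B^+\to\C$ be bounded and locally Lipschitz, vanish for $|w|$ near $1$, and satisfy $|h_\ow|\le\mathrm{const}\cdot v^{\beta-1}$.
\begin{itemize}
\item[(a)] If $\im h=0$ weakly on $I$, then $h\in C^\beta(\overline{B^+})$, and $h$ is real on $I$.
\item[(b)] If $\im(h^2)=0$ weakly on $I$ and $\beta\ne\frac12$, then $h\in C^\mu(\overline{B^+})$ with $\mu=\min\{\beta,\frac12\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Here constants may depend on $h$ and $\beta$. Let $w,\tilde w\in B^+$ and $\rho:=|w-\tilde w|$. For $\theta\in[0,1)$ with $\theta+\beta\ne1$ we claim
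\begin{equation}\label{J}
\rho\int_{B^+}\frac{|\zeta-w|^\theta\,\tau^{\beta-1}}{|\zeta-w||\zeta-\tilde w|}\le C\rho^{\min\{1,\theta+\beta\}}.
\end{equation}
Indeed, the integral of $\tau^{\beta-1}$ over the part of $B^+$ in any disc of radius $s$ is at most $Cs^{1+\beta}$. On $\{|\zeta-w|\le2\rho\}$ we use $\rho\le|\zeta-w|+|\zeta-\tilde w|$ and obtain a contribution of at most $C\rho^{\theta+\beta}$. Each ring $\{s<|\zeta-w|\le2s\}$ with $s=2^j\rho\le2$, $j\ge1$, contributes at most $C\rho s^{\theta+\beta-1}$. Summation gives (\ref{J}).

If $f$ is as in Lemma\,\ref{l1} with $\omega=0$, then (\ref{rep}) and $|w-\overline\zeta|\ge|w-\zeta|$ imply
\begin{equation}\label{diff}
|f(w)-f(\tilde w)|\le\frac{2\rho}\pi\int_{B^+}\frac{|f_\ow(\zeta)|}{|\zeta-w||\zeta-\tilde w|}.
\end{equation}
Taking $f=h$ and $\theta=0$ proves (a).

For (b), fix $\eps>0$ and consider the finite number
$$N:=\sup_{w,\tilde w\in B^+}\frac{|h(w)-h(\tilde w)|}{(|w-\tilde w|+\eps)^\mu}.$$
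Given $w,\tilde w$, put $a:=|h(w)|$ and $t:=(\rho+\eps)^\mu$. Then $|h(\zeta)|\le a+N\eps^\mu+N|\zeta-w|^\mu$. We apply (\ref{diff}) to $f=h^2$ and use (\ref{J}) with $\theta=0$ and $\theta=\mu$. Since $\min\{1,\mu+\beta\}=2\mu$, we obtain
$$|h^2-h(w)^2|\le A:=C(at+Nt^2)\quad\mbox{on the whole segment from $w$ to $\tilde w$},$$
with $C$ independent of $\eps$.

If $A\ge a^2$, this gives $|h(\tilde w)-h(w)|\le3\sqrt A$. If $A<a^2$, then $|h-h(w)|$ never takes the value $a$ on the segment, for at such a point we would have $|h+h(w)|\ge a$. By continuity $|h(\tilde w)-h(w)|<a$. Hence $|h(\tilde w)+h(w)|>a$, and so $|h(\tilde w)-h(w)|\le A/a$. In both cases (the case $A=0$ being trivial)
$$|h(\tilde w)-h(w)|\le\frac{3A}{\max\{a,\sqrt A\}}\le C(1+\sqrt N)\,t.$$
Thus $N\le C(1+\sqrt N)$. So $N$ is bounded independently of $\eps$, and $\eps\to0$ yields (b).
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{t1}]
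\begin{enumerate}
\item
Let $w_0\in I^*$. Then $\x$ converges to some $\p_0\in\R^3$ along a sequence tending to $w_0$. We take the above coordinates around $\p_0$. Proposition\,\ref{p4} applies for all small $r$. It shows that $\x$ is bounded near $w_0$ and that $\x(w)\to\p_0$ as $w\to w_0$. Hence $I^*$ is open, and $\p_0\in\oS$ by (\ref{fb}).

By (\ref{fb}), we also have $\inf_{B_r^+(w_0)}\dist(\x,\oS)=0$ for all $w_0\in I$ and $r>0$. For compact $\oS$ this gives $I^*=I$. In the uniform case choose $r$ with $D(4r)\le\eps_0(M)$, and then $\p_0\in\oS$ with distance less than $1/(8M)$ from $\x(B_r^+(w_0))$. By Proposition\,\ref{p4}, $\x$ is bounded near $w_0$. This proves (i).

\item
Fix $w_0\in I^*$ and the coordinates around $\p_0=\x(w_0)$. Replacing $\x$ by $\x(w_0+rw)$ with small $r$ preserves stationarity; we refer to this as rescaling. So we may assume that $w_0=0$, $\x(B^+)\subset\cB_{R/2}$ and $M\osc\x\le\frac12$, and that $\int_{B^+}|\nabla\x|^2$ is as small as we like. In particular $\chi(\x)\equiv1$.

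Let $G\subset\subset B^+$ be a disc or one of the domains $G_j$, and let $\p\in\x(\partial G)$. We multiply (\ref{sys}) by $\x-\p$ and integrate over $G$. Since $|\Delta\x|\le M|\nabla\x|^2$, and since $|\x-\p|\le\int_{\partial G}|\nabla\x||dw|$ on $\partial G$, we find
$$\int_G|\nabla\x|^2\le2\Big(\int_{\partial G}|\nabla\x|\,|dw|\Big)^2.$$
With (\ref{curve}) and $j\to\infty$ we get, for every centre on $I$,
$$D(r)\le C\big(D(4r)^2+D(4r)-D(r)\big).$$
We may assume $CD(4r)\le\frac12$. Hole filling then gives $D(r)\le\vartheta D(4r)$ with $\vartheta=(C+\frac12)/(C+1)<1$. For concentric discs contained in $B^+$ the same decay follows by choosing a good circle.

From now on constants may depend on $\x$. Iterating and rescaling once more, we obtain an $\alpha\in(0,1)$ such that, for all $w\in B^+$ and $s,\delta>0$,
\begin{equation}\label{morrey}
\int_{B_s^+(w)}|\nabla\x|^2\le Cs^{2\alpha},\qquad\int_{T_\delta}|\nabla\x|\le C\delta.
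\end{equation}
The second inequality comes from Proposition\,\ref{p3}. Morrey's Dirichlet growth theorem gives $\x\in C^\alpha(\overline{B^+},\R^3)$. Moreover, there are $\varrho_j\to0$ with
\begin{equation}\label{lines}
\sup_j\int_{I_{\varrho_j}}|\nabla\x|\,du<\infty.
\end{equation}
By lower semicontinuity $\x|_I$ has finite length, and (ii) is proved.

\item
Now let $\gamma\in C^{1,\beta}$ and put $\kappa:=\alpha\beta$. The function $k(u):=\dot\gamma(x^1(u))$ belongs to $C^\kappa(\overline I)$. We continue it by constants to $\R$ and define $k(u+iv)$ as its mollification at scale $v$. Then $k\in C^\kappa(\overline{B^+})$ and $|\nabla k|\le Cv^{\kappa-1}$. Set
$$\mathbf t:=\frac{\X_{(1,k)}(\x)}{|\X_{(1,k)}(\x)|},\qquad f:=\langle\mathbf t,\Z\rangle,\qquad h:=\langle\n\wedge\mathbf t,\Z\rangle.$$
We have $\Z=f\,\mathbf t+h\,\n\wedge\mathbf t$, so (\ref{conf}) yields
\begin{equation}\label{square}
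h^2=(1-\sigma^2)z^2-f^2,\qquad|\nabla\x|\le C(|z|+|f|).
\end{equation}
From (\ref{dbar}) we infer
\begin{equation}\label{dbar2}
|z_\ow|+|f_\ow|+|h_\ow|\le C\big(|\nabla\x|+v^{\kappa-1}\big)|\nabla\x|.
\end{equation}
The right-hand side is integrable by the second inequality in (\ref{morrey}).

Proposition\,\ref{p2}\,(a) gives $\im z=0$ weakly on $I$. We claim that the same is true for $f$. By (\ref{lines}), a subsequence of the measures $\im Z_{(1,0)}\,du$ and $\im Z_{(0,1)}\,du$ on $I_{\varrho_j}$ converges weakly to measures $\omega_1$ and $\omega_2$ on $\overline I$. Proposition\,\ref{p2}\,(b) with $c=(0,1)$ shows $\omega_2\ge0$ on $I$. Let $u_0\in I$ and $\eps>0$. The vectors $c=\pm(1,k(u_0))+(0,\eps)$ are admissible in Proposition\,\ref{p2}\,(b) for cut-off functions supported close to $\x(u_0)$. As $\x$ is continuous, we get
$$|\omega_1+k(u_0)\omega_2|\le\eps\omega_2\quad\mbox{near }u_0.$$
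Hence $|\omega_1+k\omega_2|\le2\eps\omega_2$ near every point of $I$, and so $\omega_1+k\omega_2=0$ on $I$. Now $f=|\X_{(1,k)}|^{-1}(Z_{(1,0)}+kZ_{(0,1)})$, and the coefficients are continuous on $\overline{B^+}$. Thus the limit (\ref{weak}) vanishes along our subsequence, which proves the claim.

\item
We show that $\nabla\x$ is bounded near $0$, using the Neumann series argument familiar from potentials of Kato class. Let $\eta\in C_c^\infty(B_r(0))$ with $0\le\eta\le1$ and $\eta=1$ near $0$, and put $F:=\eta(|z|+|f|)$. We apply (\ref{rep}) to $\eta z$ and $\eta f$. With (\ref{square}) and (\ref{dbar2}) this gives
$$F\le C_r+\cK F\quad\mbox{on }B_r^+(0),\qquad\cK F(w):=\int_{B_r^+(0)}\frac{V(\zeta)F(\zeta)}{|w-\zeta|},$$
where $V:=C(|\nabla\x|+v^{\kappa-1})$ does not depend on $r$. The constant $C_r$ bounds the terms containing $\eta_\ow$. It is finite because $\int_{B^+}|\nabla\x(\zeta)|\,|w-\zeta|^{-1}$ is bounded by (\ref{morrey}).

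By (\ref{morrey}) we also have $\int_{B_s^+(w)}V\le Cs^{1+\kappa}$. Hence $\cK1\le Cr^\kappa\le\frac12$ for small $r$. As the kernel is symmetric, Fubini's theorem gives $\int V\cK^mF\le2^{-m}\int VF$, with integrals over $B_r^+(0)$. Here $\int VF<\infty$ by step 3. Iterating the inequality for $F$, we obtain $F\le2C_r+\cK^mF$ for all $m$. Since $V>0$, it follows that $F\le2C_r$ a.e. By (\ref{square}), $\nabla\x$ is bounded near $0$.

\item
After rescaling, $\x$ is Lipschitz continuous on $\overline{B^+}$, and we can repeat step 3 with $\kappa=\beta$. Let $\eta\in C_c^\infty(B)$ be real and equal to $1$ near $0$. By (\ref{dbar2}), the functions $\eta z$, $\eta f$, $\eta h$ satisfy the general assumptions of Lemma\,\ref{l3}. Part (a) shows that $\eta z$ and $\eta f$ belong to $C^\beta(\overline{B^+})$ and are real on $I$. By (\ref{square}), $(\eta h)^2$ is then continuous on $\overline{B^+}$ and real on $I$. Part (b) gives $\eta h\in C^\mu(\overline{B^+})$. Since $\mathbf t$ is of class $C^\beta$, the field $\Z$ is of class $C^\mu$ near $0$. By (\ref{conf}) so is $\x_w$, and (iii) is proved.\qedhere
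\end{enumerate}
\end{proof}

It remains to construct the examples. We identify the plane $\{p^3=0\}$ with $\C$.

\begin{proof}[Proof of Theorem\,\ref{t2}]
For any outer variation, $\bphi_\eps\to\bphi_0$ weakly in $H^1_2$, hence strongly in $L_q(B^+)$ and $L_q(I)$ for all $q<\infty$. Thus $\bphi_0(u)$ lies in the tangent cone of $\oS$ at $\x(u)$ for a.a.\ $u\in I$. In all examples below, either $\Q$ is constant, or $\Q$ and $\nabla\Q$ are bounded and $\nabla\x\in L_3(B^+)$. So $\delta E_\Q(\x,\bphi_0)$ exists and is given by (\ref{var}).
\begin{enumerate}
\item
For (a), let $\theta=\theta_1+i\theta_2$ be one of the functions $w^\beta$ or $-\sqrt w\log w$. On a small half-disc, which we rescale to $B^+$ afterwards, define
$$\x(w):=2\re\int_0^w(\cos\theta,\sin\theta,i)\,dw.$$
This is a minimal surface of class $C^1$ up to the boundary, with
$$x^3=-2v,\qquad\x'_u=2e^{i\theta_1}\cosh\theta_2,\qquad\x'_v=-2ie^{i\theta_1}\sinh\theta_2.$$
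For $u>0$ the number $\theta(u)$ is real, positive and small. For $u<0$ we have $\theta_2>0$, and $\theta_1=|u|^\beta\cos\pi\beta$ or $\theta_1=\pi|u|^{1/2}$, respectively. So the arc $\{\x(u):u\le0\}$, continued by the positive $p^1$-axis, is a graph of class $C^{1,\beta}$ or $C^{1,\frac12}$, respectively. Let $\oS$ be a compact part of the plane above this graph that contains the trace and has the arc in its edge. Then $\delta E_\Q=-\int_I\langle\x_v,\bphi_0\rangle\,du\ge0$. The gradient of $\x$ has the same modulus of continuity as $\theta$, which proves (a).

\item
The function $L(w):=\log\log(10i/w)$ is holomorphic on $B^+$. It has finite Dirichlet integral and bounded imaginary part, and $\re L\to\infty$ as $w\to0$. Let $\x:=(\sin L,0)$ and $\Q:=(0,0,-1)$, and let $\oS$ be a large disc in the plane. Then $E_\Q\ge0=E_\Q(\x)$, so $\x$ is stationary. It is bounded and has no limit at $0$.

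For the second part of (b) we take the sector of Enneper's surface
$$\x(w):=\big(w^{1/2}+\tfrac13\,\overline{w^{3/2}},\ v\big),$$
with the same $\oS$. Put $\Q:=(0,0,\sigma)$, where $\sigma:=-(1-s^2)/(1+s^2)$ and $s\ge0$ is determined by $s+\frac13s^3=|\p'|$. This field is smooth and divergence free, and $|\sigma|<1$ for $\p'\ne0$. On $I\setminus\{0\}$ we have $s=|u|^{1/2}$ and $\x'_v+i\sigma\x'_u=0$. Hence $\delta E_\Q=-\int_I\langle\x_v+\Q\wedge\x_u,\bphi_0\rangle\,du=0$, while $|\nabla\x|$ grows like $|w|^{-1/2}$.

For (c), let $\x:=(L,0)$ and $\oS:=L([-2,2]\setminus\{0\})\times\R$. This is a closed set consisting of two smooth sheets, and $\x_v\perp\oS$ on $I\setminus\{0\}$. Truncation and logarithmic cut-off approximate $\bphi_0$ in $H_2^1$ by scalar multiples of $\bphi_0$ that vanish near $0$. Therefore $\delta E_\Q=0$, and clearly $0\notin I^*$.

\item
For (d), we choose integers $n_1<n_2<\dots$ and put
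$$a_k:=2^{-k}n_k^{-1/2},\qquad g_k(w):=\sum_{j\le k}a_je^{in_jw},\qquad\Gamma_k:=g_k(\overline I).$$
For $k\ge2$ we take $n_k$ so large that
\begin{equation}\label{lac}
a_k\le2^{-k^2}a_{k-1}^2,\qquad\sum_{j<k}a_jn_j\le\frac{a_kn_k}k,
\end{equation}
and that the following holds for all $u\in I$ outside a set of measure $1/k$:
\begin{itemize}
\item[$(*)$] the part of $\Gamma_{k-1}$ in the disc of radius $k^2a_k$ about $g_{k-1}(u)$ lies within distance $a_k$ of the tangent line to $g_{k-1}$ at $u$.
\end{itemize}
This is possible because $g_{k-1}|_{\overline I}$ is a smooth immersion, which has at most countably many transversal self-crossings.

The limit $g:=\lim g_k$ is holomorphic on $B^+$ and continuous on $\overline{B^+}$. It has finite Dirichlet integral, since $\sum a_kn_k^{1/2}<\infty$. By (\ref{lac}) we have $|g-g_{k-1}|\le2a_k$ and, uniformly for $u\in\R$ and $s\in[0,2\pi]$,
\begin{equation}\label{incr}
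g(u+s/n_k)-g(u)=a_k\big(e^{i(n_ku+s)}-e^{in_ku}+o(1)\big).
\end{equation}
As $a_kn_k\to\infty$, the curve $g|_I$ has infinite length on every subinterval.

Choose smooth functions $\chi_k:\C\to[0,1]$ with $|\nabla^j\chi_k|\le Ca_k^{-j}$ for $j=1,2$, such that $\chi_k=0$ where $\dist(\cdot,\Gamma_{k-1})\le3a_k$ and $\chi_k=1$ where $\dist(\cdot,\Gamma_{k-1})\ge6a_k$. Define
$$\psi(\p'):=\sum_{k\ge2}4^ka_k^2\,\chi_k(\p')\sin(p^1/a_k).$$
The $k$-th term has $C^{1,\beta}$-norm at most $C4^ka_k^{1-\beta}$, so $\psi\in C^{1,\beta}$ for all $\beta<1$. This term vanishes within distance $a_k$ of $g(\overline I)$. Let $\oS$ be the graph of $\psi$ over a large closed disc. Then the minimal surface $\x:=(g,0)$ satisfies (\ref{fb}). We shall show that $\bphi_0'=0$ a.e.\ on $I$ for every outer variation. Since $g$ is harmonic, this implies $\delta E_\Q=0$.

\item
Suppose instead that $m^{-1}\le|\bphi_0'|\le m$ on a set $A\subset I$ of positive measure. Put $\eps_k:=ka_k$, $\bphi_k:=\bphi_{\eps_k}$ and $q_k:=g+\eps_k\bphi_k'$. Then (\ref{fb}) implies
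\begin{equation}\label{constr}
\eps_k\phi_k^3=\psi(q_k)\quad\mbox{a.e.\ on }I.
\end{equation}
By (\ref{lac}), the unit normal of $g_{k-1}$ at $u$ is $\pm e^{in_{k-1}u}+o(1)$. By the Riemann--Lebesgue lemma, the mean value of $|\bphi_0'|^{-2}(\re(\bphi_0'e^{-in_{k-1}u}))^2$ over $A$ tends to $\frac12$. Also $\bphi_k\to\bphi_0$ in $L_2(I)$. Hence, for large $k$, there are sets $A_k\subset A\cap(-1,1-2\pi/n_k)$ of measure at least $|A|/8$ on which $(*)$ holds, $|\bphi_k'|\le2m$, and the normal component of $\bphi_k'$ has modulus at least $1/(4m)$.

Let $u\in A_k$ with $k$ large. By $(*)$,
$$\dist(q_k(u),\Gamma_{k-1})\ge\min\Big\{\frac k{4m}-3,\ k^2-2mk-2\Big\}\,a_k\ge9a_k.$$
So $\chi_k=1$ on the disc of radius $3a_k$ about $q_k(u)$. This disc lies within distance $(2mk+3)a_k\le a_{k-1}$ of $g(u)$, so the earlier terms of $\psi$ vanish on it. The later terms add up to $o(a_k^2)$. On this disc we therefore have
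\begin{equation}\label{psi}
\psi(\p')=4^ka_k^2\big(\sin(p^1/a_k)+o(1)\big).
\end{equation}

The traces of the $\bphi_k$, extended by zero, are bounded in $H^{1/2}(\R)$. Hence, for $s\in[0,2\pi]$,
$$\int_\R|\bphi_k(u+s/n_k)-\bphi_k(u)|^2\,du\le\frac C{n_k}=C4^ka_k^2.$$
By Chebyshev's inequality,
$$\eps_k|\bphi_k(u+s/n_k)-\bphi_k(u)|\le k^22^ka_k^2$$
holds for all $(u,s)\in A_k\times[0,2\pi]$ outside a set of measure $O(k^{-2})$. This bound is both $o(a_k)$ and $o(4^ka_k^2)$. For such $(u,s)$, relation (\ref{incr}) shows that $q_k(u+s/n_k)$ lies in the above disc. Writing $b:=\re q_k(u)/a_k$ and $t:=n_ku$, we conclude from (\ref{incr}), (\ref{constr}) and (\ref{psi}) that
$$\big|\sin\big(b+\cos(t+s)-\cos t\big)-\sin b\big|=o(1)$$
uniformly. But the integral of the left-hand side over $s\in[0,2\pi]$ is a positive, continuous and periodic function of $(b,t)$. It is thus bounded below by a positive constant. Integration over $u\in A_k$ gives a contradiction, and (d) follows.\qedhere
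\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} H.\,Brezis, A.C.\,Ponce: Kato's inequality up to the boundary. Commun. Contemp. Math. 10 (2008), 1217--1241.

\bibitem{DHT} U.\,Dierkes, S.\,Hildebrandt, A.J.\,Tromba: Regularity of Minimal Surfaces. Grundlehren math. Wiss. 340, Springer, 2010.

\bibitem{Dz} G.\,Dziuk: \"Uber die Stetigkeit teilweise freier Minimalfl\"achen. Manuscripta Math. 36 (1981), 241--251.

\bibitem{GZ} R.\,Gao, M.\,Zhu: Existence of disks with prescribed mean curvature and contact angle in arbitrary codimension. arXiv:2609.28410 (2026).

\bibitem{Gr} M.\,Gr\"uter: Regularity of weak $H$-surfaces. J. Reine Angew. Math. 329 (1981), 1--15.

\bibitem{GHN1} M.\,Gr\"uter, S.\,Hildebrandt, J.C.C.\,Nitsche: On the boundary behavior of minimal surfaces with a free boundary which are not minima of the area. Manuscripta Math. 35 (1981), 387--410.

\bibitem{GHN2} M.\,Gr\"uter, S.\,Hildebrandt, J.C.C.\,Nitsche: Regularity for stationary surfaces of constant mean curvature with free boundaries. Acta Math. 156 (1986), 119--152.

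\bibitem{Gu} N.\,Guillen: Optimal regularity for the Signorini problem. Calc. Var. Partial Differential Equations 36 (2009), 533--546.

\bibitem{HN1} S.\,Hildebrandt, J.C.C.\,Nitsche: Minimal surfaces with free boundaries. Acta Math. 143 (1979), 251--272.

\bibitem{HN2} S.\,Hildebrandt, J.C.C.\,Nitsche: Optimal boundary regularity for minimal surfaces with a free boundary. Manuscripta Math. 33 (1981), 357--364.

\bibitem{M08} F.\,M\"uller: On the regularity of $H$-surfaces with free boundaries on a smooth support manifold. Analysis 28 (2008), 401--419.

\bibitem{M} F.\,M\"uller: Optimal $C^{1,\frac12}$-regularity of $\cH$-surfaces with a free boundary. arXiv:2008.12581 (2020).

\bibitem{RS} A.\,R\"uland, W.\,Shi: Optimal regularity for the thin obstacle problem with $C^{0,\alpha}$ coefficients. arXiv:1610.07961 (2016).

\bibitem{Sch} A.\,Schikorra: Boundary regularity for conformally invariant variational problems with Neumann data. Arch. Ration. Mech. Anal. 229 (2018), 709--788.

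\bibitem{Ye} R.\,Ye: Regularity of a minimal surface at its free boundary. Math. Z. 198 (1988), 261--275.

\end{thebibliography}
\end{document}
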